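\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bL}{\mathbb L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Compact Hopf hypersurfaces in Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a compact Hopf hypersurface with constant Reeb principal curvature in a Hermitian symmetric space of compact type is, up to a covering, a tube around an immersed compact complex manifold. In $\C P^n$ this applies to every compact Hopf hypersurface. In the irreducible spaces of rank at least two we find all such tubes: they form ten explicit families. In particular, the compact $\mathfrak A$-isotropic Hopf hypersurfaces in complex quadrics are classified.
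\end{abstract}

\section{Introduction.}

A basic problem on real hypersurfaces in a K\"ahler manifold is to describe those whose Reeb vector field $\xi$ is principal. They are called Hopf hypersurfaces, and the eigenvalue $\alpha$ of $\xi$ is their Reeb principal curvature.

In $\C P^n$, $n\geq2$, the function $\alpha$ is constant (cf.\ \cite{maeda}), and tubes around complex submanifolds are Hopf. Cecil and Ryan proved the converse under the assumption that the focal map has constant rank (cf.\ \cite{cr}). Without this assumption, Borisenko showed that a compact Hopf hypersurface with generic self-intersections is a tube around an algebraic variety, which is allowed to be singular (cf.\ \cite{bor}).

In Hermitian symmetric spaces of higher rank, the known classifications impose further conditions. Examples are the invariance of the quaternionic distribution in $G_2(\C^n)$ \cite{bs1}, an isometric Reeb flow \cite{bs2}, and the contact condition \cite{bs3}. For the complex quadric $Q^m$, Loo showed that $\alpha$ is constant exactly when the hypersurface is $\mathfrak A$-principal or $\mathfrak A$-isotropic. He classified the first kind and posed the problem of classifying the second (cf.\ \cite{loo}). Li, Tamaru and Yao classified the Hopf hypersurfaces of $Q^m$ with at most five distinct constant principal curvatures. They also gave $\mathfrak A$-isotropic examples with non-constant principal curvatures, and recorded Loo's problem as open (cf.\ \cite{lty}).

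Here we classify the compact Hopf hypersurfaces with constant $\alpha$ in all irreducible Hermitian symmetric spaces of compact type. We first show that, for the orientation with $\alpha\geq0$, the focal map \emph{always} has constant rank (cf.\ Theorem~\ref{thm:tube}). Thus every compact Hopf hypersurface of $\C P^n$ comes from a holomorphic immersion of a compact complex manifold (cf.\ Corollary~\ref{cor:cpn}).

In rank at least two the outcome is rigid. Up to a holomorphic automorphism, the focal submanifold is a singular orbit of one of ten families of cohomogeneity one actions (cf.\ Theorem~\ref{thm:main}). The hypersurface is therefore homogeneous, except possibly in $Q^{4l-2}$ and $SO_{2n}/U_n$, where inhomogeneous ones do occur. This solves Loo's problem for compact hypersurfaces (cf.\ Corollary~\ref{cor:quadric}). We do not treat the local problem.

Sect.~2 collects the facts on the ambient spaces. Sect.~3 contains a sharp bound for the principal curvatures, proved by a maximum principle in the spirit of Ros \cite{ros}. In Sect.~4 we construct the focal submanifold and list the examples. The focal submanifolds are classified in Sect.~5--6, and the results are combined in Sect.~7.

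\section{The Hermitian symmetric spaces}

Let $\hat M=G/K$ be a Hermitian symmetric space of compact type, with complex structure $J$ and metric $\la,\ra$. We use the following standard facts (cf.\ \cite{loos}). The tangent spaces $V$ carry a parallel triple product $\{XYZ\}$, symmetric and complex linear in $X,Z$ and conjugate linear in $Y$, such that
\begin{gather}
\hat R(X,Y)Z=\{XYZ\}-\{YXZ\},\qquad \la\{XYZ\},W\ra=\la Z,\{YXW\}\ra,\notag\\
\{UW\{XYZ\}\}=\{\{UWX\}YZ\}-\{X\{WUY\}Z\}+\{XY\{UWZ\}\}.\label{eqn:jordan}
\end{gather}

A vector $e\neq0$ is a \emph{tripotent} if $\{eee\}=2e$. The operator $D=\{ee\,\cdot\}$ then has eigenspaces $V_2,V_1,V_0$ with eigenvalues $2,1,0$, and
\[
\{V_iV_jV_k\}\subset V_{i-j+k},\qquad \{V_2V_0V\}=\{V_0V_2V\}=0 .
\]
We have $V_2=A\oplus JA$, where $A=\{U:\{eUe\}=2U\}$ is a Euclidean Jordan algebra with unit $e$ and product $U\circ U'=\frac12\{UU'e\}$. Its rank $k$ is the \emph{rank} of $e$. Put $A_0=A\ominus\R e$.

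The tripotents form finitely many $K$-orbits, and the orbit of $e$ has tangent space $JA\oplus V_1$. The Jacobi operator $\hat R(\cdot,e)e$ equals $0$ on $A\oplus V_0$, $1$ on $V_1$, and $4$ on $JA$. For $U\in A$, the operators $\{Ue\,\cdot\}$ and $\{eU\,\cdot\}$ restrict to the same Hermitian operator $P_U$ of $V_1$. For $X\in V_1$,
\[
P_U^2=P_{U\circ U},\qquad \{XXe\}\in A,\qquad \la\{XXe\},U\ra=\la P_UX,X\ra .
\]

The irreducible spaces of rank at least two are $Q^m$ $(m\geq3)$, $G_p(\C^n)$ $(2\leq p\leq n/2$, $n\geq5)$, $\bL_n=Sp_n/U_n$ $(n\geq3)$, $\bS_n=SO_{2n}/U_n$ $(n\geq5)$, $E_{III}=E_6/Spin_{10}U_1$ and $E_{VII}=E_7/E_6U_1$. We view $\bL_n$ and $\bS_n$ as varieties of maximal isotropic subspaces of $\C^{2n}$. For $G_p(\C^n)$, $\bL_n$ and $\bS_n$, tangent vectors are rectangular, symmetric and skew matrices, and tripotents are partial isometries. In $Q^m$, tripotents of rank one are $\mathfrak A$-isotropic and those of rank two are $\mathfrak A$-principal.

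The submanifold $F=\exp V_0$ is totally geodesic, compact and simply connected. Since $\hat R(V_0,V_0)V_2=0$, the vectors of $V_2$ extend to parallel fields along $F$, and $V_1$ extends to a parallel bundle. With $\cT$ and $\mathcal Q$ denoting tautological sub- and quotient bundles, we have:
\begin{equation}\label{eqn:F}
\begin{array}{l|l|l}
\hat M&F&V_1\\ \hline
Q^m\ (k=1)&\C P^1&\cO(1)^{\oplus(m-2)}\\
G_p(\C^n)&G_{p-k}(\C^{n-2k})&(\cT^*\oplus\mathcal Q)^{\oplus k}\\
\bL_n&\bL_{n-k}&(\cT^*)^{\oplus k}\\
\bS_n&\bS_{n-2k}&(\cT^*)^{\oplus 2k}\\
E_{III}\ (k=1)&\C P^5&\Lambda^3\mathcal Q\\
E_{VII}\ (k=1)&Q^{10}&\text{dual spinor bundle}
\end{array}
\end{equation}
In the last two rows the isotropy representation determines $V_1$ up to a twist, and the Fano indices fix the twist: $c_1(V_1)=12-6$ and $18-10$.

\section{Hopf hypersurfaces in $\hat M$}

Let $M$ be a connected immersed real hypersurface with unit normal field $N$ and shape operator $S$. A one-sided hypersurface is replaced by its double cover. Put $\xi=-JN$ and $JX=\phi X+\eta(X)N$. Then
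\begin{gather}
(\nabla_X\phi)Y=\eta(Y)SX-\la SX,Y\ra\xi,\qquad \nabla_X\xi=\phi SX,\notag\\
\la(\nabla_XS)Y-(\nabla_YS)X,Z\ra=\rho(X,Y,Z):=\la\hat R(X,Y)Z,N\ra.\label{eqn:codazzi}
\end{gather}
In this section $S\xi=\alpha\xi$ with $\alpha$ constant, so that
\begin{equation}\label{eqn:Sxi}
(\nabla_XS)\xi=(\alpha-S)\phi SX .
\end{equation}

\begin{lemma}\label{lem:hopf}
After a constant rescaling of the metric, $N$ is a tripotent. Moreover:
\begin{enumerate}
\item[(a)] $B:=S-\alpha/2$ satisfies $B\phi B=\phi(D+\alpha^2/4)$;
\item[(b)] $S=0$ on $A_0\oplus V_0$;
\item[(c)] if $A_0\neq0$, then $\alpha\neq0$ and $S=-4/\alpha$ on $JA_0$;
\item[(d)] $SV_1\subset V_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D=\{NN\,\cdot\}$. Since $\hat R(\xi,N)=-2JD$, equations (\ref{eqn:codazzi}) and (\ref{eqn:Sxi}) give
\begin{equation}\label{eqn:hopf}
\la(2S\phi S-\alpha(\phi S+S\phi))X,Y\ra=2\la JDX,Y\ra .
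\end{equation}
For $X=\xi$ this says that $\{NNN\}\in\R N$, so $N$ is a multiple of a tripotent. The factor is constant because tripotents have finitely many lengths. We rescale to make it $1$, and (\ref{eqn:hopf}) becomes (a). The vector $\hat\nabla_XN=-SX$ is tangent to the orbit of $N$, so it lies in $JA\oplus V_1$. This gives (b). Taking $X\in A_0$ in (\ref{eqn:hopf}) gives (c), and (d) follows.
\end{proof}

We choose the sign of $N$ so that $\alpha\geq0$, and write $\alpha=2\cot2r$ with $0<r\leq\pi/4$. By (a), if $X\in V_1$ is non-zero and $SX=\lambda X$, then $S\phi X=\mu\phi X$ with
\begin{equation}\label{eqn:pair}
(\lambda-\alpha/2)(\mu-\alpha/2)=1+\alpha^2/4=(\cot r-\alpha/2)^2 .
\end{equation}

\begin{lemma}\label{lem:bound}
If $M$ is compact, then all its principal curvatures are at most $\cot r$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the largest principal curvature attained on $M$, with unit eigenvector $X$, and suppose that $\lambda>\cot r$. Then $X\in V_1$ by Lemma~\ref{lem:hopf}. Put $Y=\phi X$, $SY=\mu Y$, $b=\lambda-\alpha/2$ and $\tilde b=\mu-\alpha/2$. By (\ref{eqn:pair}), $b>\tilde b>0$, so $\lambda>\mu>0$.

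\textbf{Step 1.} Write $\{XNX\}=U_0\in V_0$ and $\{NXX\}=N+U_2$ with $U_2\in A_0$. Maximality gives $\la(\nabla_ZS)X,X\ra=0$ for all $Z$. Hence, by (\ref{eqn:codazzi}),
\[
(\nabla_XS)X=(\hat R(X,N)X)^T=U_0-U_2 .
\]
A section $U$ of $V_0$ or $A_0$ satisfies $SU=0$, so
\[
\la(\nabla_XS)X,U\ra=-\lambda\la\nabla_XU,X\ra .
\]
If $U\in V_0$, differentiating $\{NNU\}=0$ gives $\la\nabla_XU,X\ra=\lambda\la U,U_0\ra$. If $U\in A_0$, differentiating $\{NUN\}=2U$ gives $\la\nabla_XU,X\ra=-\lambda\la U,U_2\ra$. Therefore $(1+\lambda^2)U_0=(1+\lambda^2)U_2=0$. Applying (\ref{eqn:jordan}) to $\{NX\{XNX\}\}=0$, we conclude that
\begin{equation}\label{eqn:first}
(\nabla_XS)X=0,\qquad \{XXX\}=2X .
\end{equation}
The planes $X\wedge Y$, $N\wedge X$ and $N\wedge Y$ thus have curvatures $4$, $1$ and $1$ in $\hat M$.

\textbf{Step 2.} Let $\sigma(U,W)=\la(\nabla^2_{U,U}S)W,W\ra$. Extend $X$ and $Y$ by parallel transport in $M$ along the geodesic of $M$ with velocity $X$. Along it, Lemma~\ref{lem:hopf}(a) reads
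\begin{equation}\label{eqn:along}
\la\phi BX,BY\ra=\la J\{NNX\},Y\ra+\tfrac14\alpha^2\la\phi X,Y\ra .
\end{equation}
At the initial point, by (\ref{eqn:Sxi}) and (\ref{eqn:first}),
\[
B'X=0,\quad \la B'Y,\xi\ra=\lambda(\alpha-\mu),\quad \phi'X=-\lambda\xi,\quad \phi''X=-\lambda^2Y .
\]
The derivatives in $\hat M$ are $N'=-\lambda X$, $N''=-\lambda^2N$, $X'=\lambda N$, $X''=-\lambda^2X$ and $Y'=Y''=0$. Hence
\[
\{NNX\}''=-3\lambda^2X+2\lambda^2\big(\{XXX\}-\{XNN\}-\{NXN\}\big)=-\lambda^2X .
\]
The second derivative of the right side of (\ref{eqn:along}) is therefore $-\lambda^2b\tilde b$. That of the left side is $-\lambda^2b\tilde b+\tilde b\sigma(X,X)+b\sigma(X,Y)-2b\lambda^2(\alpha-\mu)$. So
\begin{equation}\label{eqn:second}
\tilde b\,\sigma(X,X)+b\,\sigma(X,Y)=2b\lambda^2(\alpha-\mu).
\end{equation}

\textbf{Step 3.} Since $\hat R$ is parallel,
\begin{align*}
(\nabla_Z\rho)(U,U',W)={}&\la SZ,U\ra\la\hat R(N,U')W,N\ra+\la SZ,U'\ra\la\hat R(U,N)W,N\ra\\
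&-\la\hat R(U,U')W,SZ\ra .
\end{align*}
Thus $(\nabla_Y\rho)(Y,X,X)=-3\mu$ and $(\nabla_X\rho)(Y,X,Y)=3\lambda$. The plane $X\wedge Y$ has curvature $4+\lambda\mu$ in $M$. Using (\ref{eqn:codazzi}), the Ricci identity, and (\ref{eqn:codazzi}) again, we get
\[
\sigma(Y,X)=\sigma(X,Y)-3\mu+(\lambda-\mu)(4+\lambda\mu)+3\lambda .
\]
Combined with (\ref{eqn:second}) and $\alpha(\lambda+\mu)=2\lambda\mu-2$, this yields
\begin{equation}\label{eqn:key}
\tilde b\,\sigma(X,X)+b\big(\sigma(Y,X)+2\mu^2(\lambda-\alpha)\big)=3b(\lambda-\mu)(1+\lambda\mu)>0 .
\end{equation}

By maximality, $\sigma(X,X)\leq0$. Now transport the vectors $X$ and $\xi$ in parallel along the geodesic with velocity $Y$, and put $Z(t)=X+t\mu\xi$. The function $\la(\lambda-S)Z,Z\ra$ is non-negative and vanishes at $t=0$. By (\ref{eqn:Sxi}), $\la(\nabla_YS)X,\xi\ra=\mu(\lambda-\alpha)$, so its second derivative at $0$ is $-\sigma(Y,X)-2\mu^2(\lambda-\alpha)$. Both terms on the left of (\ref{eqn:key}) are thus non-positive, a contradiction.
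\end{proof}

\section{Tubes around complex submanifolds}

We call a connected immersed complex submanifold $\Sigma$ of positive codimension \emph{tripotent of type $k$} if each non-zero normal vector is a multiple of a tripotent of rank $k$. We scale the metric so that the unit normals are tripotents. The \emph{tube} of radius $r$ is the map $\nu\mapsto\exp(r\nu)$ on the unit normal bundle $U\Sigma$, and we use the word only when this map is an immersion. For compact $\Sigma$, all small radii qualify.

\begin{theorem}\label{thm:tube}
Let $M$ be a compact real hypersurface in a Hermitian symmetric space of compact type. Then $M$ is Hopf with constant Reeb principal curvature if and only if it covers a tube of radius $r\leq\pi/4$ around a compact tripotent submanifold.
\end{theorem}
\begin{proof}
Along a normal geodesic $\gamma$ of a tripotent submanifold, $\sin(2t)J\dot\gamma$ is a Jacobi field tangent to the tubes. So the tubes are Hopf with $\alpha=2\cot2r$.

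Conversely, let $M$ be as in Sect.~3. By (\ref{eqn:pair}), $B$ is invertible on $V_1$, so the sum $V_1^+$ of its positive eigenspaces there has constant dimension and is $J$-invariant. Lemma~\ref{lem:bound} and (\ref{eqn:pair}) force $S=\cot r$ on $V_1^+$.

Let $\Phi=\exp(rN)$. Up to parallel transport, $d\Phi$ equals $1$ on $A_0\oplus V_0$, $\cos2r-\frac12\sin(2r)S$ on $JA$, and $\cos r-\sin(r)S$ on $V_1$. Its kernel is $\R\xi\oplus V_1^+$ and its image is $J$-invariant. Hence $\Phi$ has constant rank. The leaves of $\ker d\Phi$ are compact, and each meets a small transversal at most once because $\Phi$ is injective there. The leaf space $\Sigma$ is therefore a compact manifold, immersed by $\Phi$ as a complex submanifold.

Reversing the normal geodesics gives a map $M\to U\Sigma$ whose composition with $\nu\mapsto\exp(r\nu)$ is the given immersion. It is a local diffeomorphism, hence a covering. Every unit normal of $\Sigma$ is thus a parallel translate of $-N$, and so a tripotent.
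\end{proof}

In $\C P^n$, with holomorphic curvature $4$, every unit vector is a tripotent and $\alpha$ is always constant. Hence:

\begin{corollary}\label{cor:cpn}
The compact Hopf hypersurfaces of $\C P^n$, $n\geq2$, are exactly the finite coverings of the tubes of radius $r\leq\pi/4$ around holomorphically immersed compact complex manifolds.
\end{corollary}

From now on $\hat M$ is irreducible of rank at least two. Each of the following submanifolds is a singular orbit of a cohomogeneity one action of the group $H$ (cf.\ \cite{kollross}).
\[
\begin{array}{r|l|l|l|c}
&\hat M&\Sigma&H&k\\ \hline
1&G_p(\C^n)&G_{p-1}(\C^{n-1}),\ G_p(\C^{n-1})&U_{n-1}&1\\
2&\bS_n&\bS_{n-1}&SO_2SO_{2n-2}&1\\
3&\bS_n&\C P^1\times\bS_{n-1}&SO_3SO_{2n-3}&1\\
4&Q^{2l}&\C P^l&U_l&1\\
5&Q^{4l-2}&\text{Segre }\C P^1\times\C P^{2l-1}&Sp_1Sp_l&1\\
6&Q^{14}&\text{spinor variety }\bS_5&Spin_9&1\\
7&Q^m&Q^{m-1}&SO_{m+1}&2\\
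8&G_p(\C^{2l}),\ p=2,3&Sp_l/U_pSp_{l-p}&Sp_l&2\\
9&\bL_n&\C P^1\times\bL_{n-1}&Sp_1Sp_{n-1}&2\\
10&E_{III}&F_4/Spin_7U_1&F_4&2
\end{array}
\]
Row 2 is $\{L:L\supset a\}$ for a null line $a$. Row 3 is $\{L:L\cap E\neq0\}$ for a non-degenerate $3$-space $E$.

These submanifolds are tripotent of the stated type. In rows 1--3 the conormal spaces are $\Hom(\C^n/L,a)$ or its dual analogue, $a\wedge L$, and $(L\cap E)\wedge(L\cap E^\perp)$. In a quadric, type $1$ means that the orthogonal complement of each affine tangent space, with respect to the quadratic form, is isotropic. This is clear in row 4. In row 5 the form is the tensor product of two symplectic forms, and the complement at $u\otimes v$ is $u\otimes v^\perp$. In row 6 the form is given by Clifford multiplication by a non-null vector, which maps $\bS_5$ onto its dual variety. In row 8 the normals are skew $p\times p$ matrices, and in row 9 they are symmetric matrices supported off the diagonal in one row and column. Both kinds have exactly two non-zero singular values, which are equal. In row 10 the normal line $\C\nu$ is the fixed space of $Spin_7$, so it contains $\{\nu\nu\nu\}$; the type is $2$ by (c) below.

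\begin{lemma}\label{lem:leaf}
Let $\Sigma$ be compact and tripotent, with normal bundle $\cN$ of rank $c$. For a unit normal $\nu$, the submanifold $F=\exp V_0$ lifts to $\Sigma$, and the parallel extension of $\nu$ stays normal to $\Sigma$. On $F$:
\begin{enumerate}
\item[(a)] $\cN$ and $T\Sigma/TF$ are globally generated, and $\cN$ has a trivial quotient of rank one;
\item[(b)] $2\ch_j(\cN)=\ch_j(V_1)$ for odd $j$;
\item[(c)] $c\geq2$ if $k=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard normals as covectors. The covectors of rank $k$ form one $G^\C$-orbit $\Omega\subset T^*\hat M$, of codimension $\dim V_0$. Let $\Psi$ be the moment map, which evaluates a covector on the holomorphic vector fields of $\hat M$. Along $\Omega$, $\ker d\Psi$ is the symplectic complement of $T\Omega$, so it has rank $\dim V_0$. The parallel extension of $\nu$ is holomorphic and $F$ is compact, so $\Psi$ is constant on it. It is therefore a leaf of $\ker d\Psi$.

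The manifold $\Lambda=\cN^*\setminus0$ is Lagrangian and properly immersed in $\Omega$. Hence $\ker d\Psi\subset T\Lambda$, and the leaf in $\Lambda$ through $\nu$ covers $F$. As $F$ is simply connected, this gives the lift. The normal bundle of the leaf in $\Lambda$ is trivialized by $d\Psi$, and there is an exact sequence
\[
0\to\cN^*\to T\Lambda/TF\to T\Sigma/TF\to0 .
\]
This proves (a), because $\cN$ is a quotient of $T\hat M$ and $\nu$ does not vanish. Topologically $V_2\oplus V_1=(T\Sigma/TF)\oplus\cN$ with $V_2$ trivial, which gives (b). If $k=c=1$, then $c_1(V_1)=0$, contrary to (\ref{eqn:F}).
\end{proof}

We call these copies of $F$ the \emph{leaves} of $\Sigma$.

\section{Tripotent submanifolds of type one}

In this section $\Sigma$ is compact of type $1$. Its conormal spaces are linear spaces of elements of rank one, of dimension $c\geq2$. In Grassmannians, such varieties are the strongly coisotropic varieties studied by Kohn and Mathews \cite{km}.

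\begin{lemma}\label{lem:classical}
$\bL_n$ contains no such $\Sigma$. In $G_p(\C^n)$ and $\bS_n$, $\Sigma$ is a holomorphic image of a submanifold in rows 1--3.
\end{lemma}
\begin{proof}
There is no plane of symmetric matrices of rank one, which excludes $\bL_n$.

\textbf{Case I.} $\hat M=G_p(\C^n)$. A linear space of rank one maps has a common image or a common kernel, and the alternative is the same all over $\Sigma$. By duality we may assume that the conormals at $L$ have a common image $a\subset L$. The holomorphic map $a:\Sigma\to\C P^{n-1}$ satisfies $da(v)\equiv v|_a \bmod L$ for tangent vectors $v\in\Hom(L,\C^n/L)$. It is constant on the leaves $\{L:a\subset L\subset\ker\nu\}$. Since $c\geq2$, their tangent spaces span $\{v:v(a)=0\}$, which therefore equals $\ker da$.

So $a$ has constant rank, and each component of a fibre is all of $\{L:L\supset a\}$. The image $Z$ of $da$ is constant along it and meets every $L/a$ trivially. As $\dim L\geq2$, we get $Z=0$. This is row 1.

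\textbf{Case II.} $\hat M=\bS_n$. A linear space of decomposable elements of $\Lambda^2L$ has the form $\Lambda^2U$ with $\dim U=3$, or $a\wedge U$ with $a$ a line and $U\subset L/a$. Again the form is the same all over $\Sigma$. The leaf of $\nu\in\Lambda^2\Pi$, for a plane $\Pi$, is $\{L:L\supset\Pi\}$.

For the first form, $\cN^*/\C\nu=\Pi\otimes(U/\Pi)$ on the leaf. Lemma~\ref{lem:leaf}(b) gives $\ch_j\cT^*=2\ch_j(U/\Pi)^*$ for odd $j$. On $\bS_3=\C P^3\subset F$, the bundle $\cT^*$ is $\Omega^1(2)$ plus a trivial bundle. The first and third power sums of its Chern roots are $2$ and $-4$. These are not of the form $2d$ and $2d^3$, so this form does not occur.

For the second form we get a holomorphic map $a:\Sigma\to Q^{2n-2}$ with $da(v)\equiv v(a,\cdot)\bmod L$ for $v\in\Lambda^2L^*$. It maps a leaf $\bS_{n-2}$ into the line $\mathbb P(\Pi)$, so it is constant on leaves. The tangent spaces of the leaves span $\{v:v(a,\cdot)=0\}$ if $c\geq3$. If $c=2$, they span the hyperplane of this space annihilated by $\Lambda^2U$. If $\ker da$ were generically this hyperplane, a general fibre of $a$ would be a compact hypersurface of type $1$ in $\bS_{n-1}$, contrary to Lemma~\ref{lem:leaf}(c). Hence $\ker da=\{v:v(a,\cdot)=0\}$ generically, and by continuity everywhere.

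As in Case I, the image $Z\subset a^\perp/a$ of $da$ meets every $L/a$ trivially. So it contains no null line, and $\dim Z\leq1$. If $Z=0$ we obtain row 2. Otherwise $a$ factors through a compact immersed curve $C$ with no null tangent. The quadratic form gives $TC^{\otimes2}\cong\cO(2)$, so $\deg C=\chi(C)=2$. Thus $C$ is the conic of a non-degenerate $3$-space, and we obtain row 3.
\end{proof}

\begin{lemma}\label{lem:exceptional}
$E_{III}$ and $E_{VII}$ contain no such $\Sigma$.
\end{lemma}
\begin{proof}
Let $\pi_j$ be the power sums of the Chern roots of $\cN|_F$, and $h$ the hyperplane class. The odd and even parts of the total Chern class satisfy
\[
c_{\rm odd}=c_{\rm even}\,\tau,\qquad \tau=\tanh\textstyle\sum_{j\text{ odd}}\pi_j/j .
\]
We identify multiples of $h^j$ with their coefficients. The elements of rank one form the cone over $\bS_5$, respectively $E_{III}$. These varieties contain linear spaces of dimension at most $4$, respectively $5$ (cf.\ \cite{lm}). By Lemma~\ref{lem:leaf}(a), $c_j=0$ for $j\geq5$, respectively $j\geq6$.

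For $E_{III}$ we have $\ch\Lambda^3\mathcal Q=20-15e^{-h}+6e^{-2h}-e^{-3h}$. Hence $(\pi_1,\pi_3,\pi_5)=(3,-3,33)$ and $\tau=3h-10h^3+48h^5$. It follows that
\[
c_1=3,\qquad c_3=3c_2-10,\qquad 0=3c_4-10c_2+48 .
\]
Since $c_4\geq0$ and $3$ divides $c_2$, we get $c_2\geq6$. The Segre number $c_1^3-2c_1c_2+c_3=17-3c_2$ is then negative, which is impossible for a globally generated bundle.

For $E_{VII}$, restrict to $Q^9\subset F$. There $0\to V_1(-1)\to\cO^{\oplus32}\to V_1\to0$ is exact (cf.\ \cite{ott}), so $\ch V_1=16+16\tanh(h/2)$. Hence $(\pi_1,\pi_3,\pi_5,\pi_7)=(4,-2,4,-17)$ and
\[
\tau=4h-22h^3+148h^5-1015h^7+\cdots .
\]
In degree $7$ we get $148c_2-22c_4=1015$. This is impossible, because $c_2$ and $c_4$ are integers.
\end{proof}

\begin{lemma}\label{lem:quadric}
In $Q^m$, $\Sigma$ is a holomorphic image of a submanifold in rows 4--6.
\end{lemma}
\begin{proof}
Let $\hat T_z\subset\C^{m+2}$ be the affine tangent space of $\Sigma$ at $z$, and $E_z=\hat T_z^\perp$ its complement for the quadratic form. Then $E$ is an isotropic bundle of rank $c+1$, and $\cN^*=(E/z)(-1)$. The leaf of the conormal $z\wedge z'$ is the line $\ell$ through $z$ and $z'$, and $z,z'\in E_y$ for all $y\in\ell$. In particular $\mathbb P(E_z)$ lies in $\Sigma$. Lemma~\ref{lem:leaf}(b) gives
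\[
m=2c+2s,\qquad \dim\Sigma=c+2s,\qquad\text{where } s=\deg E^*|_\ell\geq0 .
\]
If $s=0$, then $\Sigma=\mathbb P(E_z)$, which is row 4.

Let $s\geq1$. Then $2\dim\Sigma>m+1$, so the immersion $\Sigma\to\C P^{m+1}$ is an embedding by the Fulton--Hansen theorem \cite{fh}. Its dual variety is $\bigcup\mathbb P(E_z)=\Sigma$. Since $\dim\Sigma>m/2$, it is not linear. It lies in no hyperplane, since otherwise it would be a smooth cone.

We claim that $2s\leq c+2$, that is, $\dim\Sigma\leq\frac23(m+1)$. This also follows from a recent general theorem of Fedorov \cite{fed}; we give a short direct proof. Suppose that $2s>c+2$, so that $s\geq3$. By Barth's theorem \cite{barth}, $H^{2j}(\Sigma,\mathbb Q)=\mathbb Qh^j$ for $j<s$.

For a leaf $\ell$, let $\Pi$ be the span of all $E_y$, $y\in\ell$. For $y,y'\in\ell$, the space $\mathbb P(E_{y'})\subset\Sigma$ contains $y$, so $E_{y'}\subset\hat T_y$. Hence $\Pi$ is isotropic. By Lemma~\ref{lem:leaf}(a), $H^1(\ell,\hat T)=0$. Thus $\Pi^*=H^0(\ell,E^*)$ has dimension $c+1+s=(m+2)/2$. So $\Pi$ is a maximal isotropic subbundle of the trivial bundle over $\mathbb P(E/z)$, and $\ch_2\Pi=0$.

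Let $-h$ and $-h'$ be the Chern classes of the line bundles $\C z$ and $\operatorname{span}(z,z')/\C z$. If $\ch_jE^*=a_jh^j/j!$ for $j\leq3$, the Riemann--Roch theorem gives
\begin{align}
2c_1(\Pi^*)&=(a_2+a_1)(h+h'),\notag\\
0=24\ch_2\Pi^*&=3(a_3+a_2)(h+h')^2+(a_3+3a_2+2a_1)(h-h')^2.\label{eqn:rr}
\end{align}
(By linearity it suffices to check this for $\cO(t)$, whose direct image has roots $ih+(t-i)h'$, $0\leq i\leq t$.) Also, on $\mathbb P(E_{z_0})$ the vector $z_0$ is a section of $E/z$ with a single simple zero. So $c_c(E/z)=h^c$ there. Three cases remain.

\emph{$c\geq3$ and $s\geq4$.} The classes $h^2,hh',h'^2$ are independent, so (\ref{eqn:rr}) gives $a_2+a_1=0$. Then $c_1(\Pi)=0$, so $\Pi$ is constant and $\Sigma\subset\mathbb P(\Pi)$. This contradicts $\dim\Sigma>m/2$.

\emph{$c=2$.} The roots of $E^*$ are $h,th,h/t$ with $t+1/t=s-1\geq2$, so all $a_j$ are positive. On $\mathbb P(E/z)$ we have $h^2+h'^2=(s-1)hh'$. The right side of (\ref{eqn:rr}) is then a positive multiple of $hh'\neq0$.

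\emph{$c=s=3$.} Apply (\ref{eqn:rr}) to the lines through $z_0$ in $\mathbb P(E_{z_0})=\C P^3$, where the $a_j$ are integers. It gives $2a_3+3a_2+3=0$. By Newton's formula,
\[
-6=6c_3((E/z)^*)=8-6(a_2-1)+2(a_3-1)=9-9a_2,
\]
which is impossible. The claim is proved.

Ein \cite{ein} showed that a smooth non-linear variety in $\C P^n$ of dimension at most $2n/3$, whose dual has the same dimension, is a hypersurface, a Segre variety $\C P^1\times\C P^{d-1}$, $G_2(\C^5)\subset\C P^9$ or $\bS_5\subset\C P^{15}$. Our $\Sigma$ has codimension $c+1\geq3$. The quadrics through $G_2(\C^5)$ have rank $6$, so none is smooth. The quadrics through the Segre variety are tensor products of two skew forms, and those through $\bS_5$ form the vector representation of $Spin_{10}(\C)$. In both cases the smooth quadrics are all equivalent under automorphisms of $\Sigma$, and in the Segre case they exist only for even $d$. We obtain rows 5 and 6.
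\end{proof}

\section{Tripotent submanifolds of higher type}

Now let $\Sigma$ be compact of type $k\geq2$, with shape operators $S_\nu$. The derivative of a unit normal $\nu$ lies in $JA\oplus V_1$. The spaces $\cN\ominus\C\nu$ and $S_\nu(T\Sigma)$ consist of such derivatives and are $J$-invariant, so they lie in $V_1$. Put $\cN'=\cN\ominus\C\nu$ and
\[
\cL=\{(x,\,n-S_\nu x):x\in T\Sigma\cap V_1,\ n\in\cN'\}\subset V_1\oplus V_1 .
\]
This real subspace has half the dimension. It is invariant under $(x,w)\mapsto(Jx,-Jw)$, and $\cL^\perp=\{(w,-x):(x,w)\in\cL\}$.

\begin{lemma}\label{lem:clifford}
We have $k=2$. The operators $P_1,\dots,P_d$ of an orthonormal basis of $A_0$ are anticommuting involutions. Acting on both factors, they satisfy $P_i\cL=\cL^\perp$.
\end{lemma}
\begin{proof}
For a tangent vector $Z$ of $U\Sigma$, let $x$ be its projection to $\Sigma$, and $w$ the $V_1$-component of $\hat\nabla_Z\nu\in\R J\nu\oplus V_1$. Define $x',w'$ in the same way for a vector field $Z'$. Differentiating $\{\nu\nu w'\}=w'$ shows that the $V_2$-component of $\hat\nabla_Zw'$ is $-\{w'w\nu\}$. The Ricci identity for $\nu$ therefore gives
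\[
\{xx'\nu\}-\{x'x\nu\}+\{w'w\nu\}-\{ww'\nu\}\perp JA_0 .
\]
With $(x',w')=(Jx,-Jw)$ this becomes $\{xx\nu\}+\{ww\nu\}\perp A_0$.

For $x\in A_0$ and $w=0$ we get $x\circ x=|x|^2\nu$. So $k=2$, and the $P_i$ are anticommuting involutions. For $(x,w)\in\cL$ we get $\la P_ix,x\ra+\la P_iw,w\ra=0$, and hence $P_i\cL=\cL^\perp$.
\end{proof}

For $Q^m$, $\bL_n$, $G_p(\C^n)$, $\bS_n$, $E_{III}$, $E_{VII}$, the number $d$ equals $m-1,2,3,5,7,9$. In particular $d\geq2$.

\begin{lemma}\label{lem:unique}
The image of $\Sigma$ is determined by one unit normal $\nu$ and its space $\cL$.
\end{lemma}
\begin{proof}
Let $M$ be a tube of small radius $r$ around $\Sigma$. The graph of $S|_{V_1}$ is the parallel translate of
\[
\{(x\cos r+w\sin r,\ w\cos r-x\sin r):(x,w)\in\cL\}.
\]
So $(\nu,\cL)$ determines $N$ and $S$ at a point of $M$. Moreover $S|_{V_1}$ commutes with all $P_iP_j$ everywhere. By Lemma~\ref{lem:hopf}, $S$ thus lies in an affine space depending only on $N$. Its direction $\mathcal S$ consists of the symmetric operators of $V_1$ that commute with all $P_iP_j$. Hence $\nabla_ZS$ modulo $\mathcal S$ is a smooth function of $(N,S,Z)$, and the skew part of $\nabla S$ is given by (\ref{eqn:codazzi}).

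Two solutions of these linear conditions differ by a symmetric cubic form $C$ on $V_1$ with $C(x,Iy,z)=-C(x,y,Iz)$, where $I=P_1P_2$. Then
\[
C(Ix,y,z)=-C(x,Iy,z)=C(x,y,Iz)=-C(Ix,y,z),
\]
so $C=0$. Therefore $\nabla S$ is a smooth function of $(N,S)$, independent of $\Sigma$. Along each geodesic $\gamma$ of $M$, the data $(\gamma,\dot\gamma,N,S)$ satisfy a fixed ordinary differential equation. As $M$ is complete, it is determined, together with its focal set, by the data at one point.
\end{proof}

\begin{lemma}\label{lem:two}
$\Sigma$ is congruent to a submanifold in rows 7--10.
\end{lemma}
\begin{proof}
We show that a pair $(\nu,\cL)$ can occur only in the spaces of these rows, and is unique there up to isometry. The result then follows from Lemma~\ref{lem:unique}, since the models are simply connected. For $Q^m$ there is nothing to prove, because $V_1=0$. Put $J'=P_1\cdots P_d$.

\textbf{Case I.} $\hat M=\bS_n$ or $E_{VII}$. Here $V_1$ is $\C^4\otimes\C^{n-4}$ or $\C^{16}$, a multiple of one irreducible Clifford module. So $J'=\pm1$. But $d$ is odd, so $J'\cL=\cL^\perp$, a contradiction.

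\textbf{Case II.} $\hat M=\bL_n$. Put $l=n-2$ and $\nu=\operatorname{diag}(I_2,0)$, so that $V_1$ consists of $2\times l$ blocks. For $w\in\cN'$ the matrix $\nu+w$ has rank two, so $w^Tw=0$. Hence $\cN'\subset\varepsilon\otimes\C^l$ for one of the two null lines $\varepsilon\subset\C^2$. The stabilizer of $\nu$ exchanges these lines.

By Lemma~\ref{lem:leaf}(b), $\cN'$ and $\cT^*$ have the same odd power sums on $F=\bL_l$. The product $\prod_{i\leq j\leq l}(x_i+x_j)$ is a Schur $Q$-function, and so a polynomial in the odd power sums (cf.\ \cite[III.8]{mac}). On the roots of $\cT^*$ it gives the Euler class of $F$, which is not zero. It vanishes if some $x_i=0$. Hence $\cN'$ has rank $l$, and $\cN'=\varepsilon\otimes\C^l$. Now $\cL$ contains $0\oplus\cN'$ and is invariant under $(x,w)\mapsto(P_1w,-P_1x)$. By dimension, $\cL=P_1\cN'\oplus\cN'$.

\textbf{Case III.} $\hat M=E_{III}$ or $G_p(\C^n)$. Choosing the sign of $P_1$, we write $J'=J\Gamma$ with $\Gamma$ as follows. For $E_{III}$, $\Gamma=1$ on $V_1=\C^8$. For $G_p(\C^n)$, the space $V_1$ consists of pairs $(u,v)$ of blocks of sizes $2\times(n-p-2)$ and $(p-2)\times2$. The $P_i$ multiply $u$ on the left and $v$ on the right by the Pauli matrices, and $\Gamma(u,v)=(u,-v)$.

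Since $J'\cL=\cL^\perp$, the space $\cL$ is invariant under $(x,w)\mapsto(J'w,-J'x)$, and hence under the involution
\begin{equation}\label{eqn:swap}
(x,w)\mapsto(\Gamma w,\Gamma x).
\end{equation}
The map $(x,w)\mapsto(Jx,-Jw)$ exchanges its eigenspaces. So $\cL$ is determined by $R=\{x:(x,\Gamma x)\in\cL\}$. This space has half the real dimension of $V_1$, and $P_iR=R^\perp$. It is therefore a $Spin_d$-invariant real form of the Hermitian space $(V_1,J')$.

For $E_{III}$ the module $V_1$ is irreducible, so $R$ is unique up to a unit scalar. The isometries $\exp tJ(2-D)$ fix $\nu$ and realize these scalars.

For $G_p(\C^n)$ we have $(V_1,J')=\C^2\otimes\C^{n-4}$, and $R$ corresponds to a unitary quaternionic structure on $\C^{n-4}$. So $n$ is even. If $p\leq3$, these structures are all conjugate under the group $U_{p-2}U_{n-p-2}$, which fixes $\nu$, because the compact symplectic group is transitive on complex lines.

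It remains to exclude $p\geq4$. Let $w=(u,v)\in\cN'$. As $\nu+w$ has rank two, $vu=0$. By (\ref{eqn:swap}), $\Gamma w$ is tangent to $\Sigma$, so $|u|=|v|$. Thus $w\mapsto u$ embeds $\cN'$ as an $SU_2$-invariant space of matrices of rank at most one. Such a space has dimension $0$ or $2$. The $P_i$ are parallel along $F$, and $\cN'\neq0$ by Lemma~\ref{lem:leaf}(b). So $\cN'|_F=\C^2\otimes\mathcal M$ for a line bundle $\mathcal M$, with $\ch_j\mathcal M=\ch_j\cT^*$ for odd $j$. For $j=1,3$ this gives $c_1(\cT^*)c_2(\cT^*)=c_3(\cT^*)$, which is false on $G_2(\C^4)\subset F$.
\end{proof}

\begin{remark}
For $Q^m$ and $G_2(\C^n)$, Lemma~\ref{lem:two} is known, even locally (cf.\ \cite{loo} and \cite{ls}).
\end{remark}

\section{Compact Hopf hypersurfaces in $\hat M$}

Theorem~\ref{thm:tube} and Lemmas~\ref{lem:classical}, \ref{lem:exceptional}, \ref{lem:quadric} and \ref{lem:two} give the classification. For the converse, note that holomorphic automorphisms preserve the rank of a covector, and that every element of rank one is a multiple of a tripotent.

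\begin{theorem}\label{thm:main}
Let $M$ be a compact connected real hypersurface immersed in an irreducible Hermitian symmetric space $\hat M$ of compact type and rank at least two. Then $M$ is Hopf with constant Reeb principal curvature if and only if it covers a tube around $g(\Sigma)$, where either
\begin{enumerate}
\item[(a)] $\Sigma$ is in rows 1--6 of the table in Sect.~4, and $g$ is a holomorphic automorphism of $\hat M$; or
\item[(b)] $\Sigma$ is in rows 7--10, and $g$ is an isometry of $\hat M$.
\end{enumerate}
\end{theorem}

In rows 1, 2 and 4, all holomorphic images of $\Sigma$ are congruent. Hence:

\begin{corollary}
In $G_p(\C^n)$ $(2\leq p\leq n-2)$, $\bL_n$, $E_{III}$ and $Q^m$ with $m\not\equiv2\bmod4$, every compact Hopf hypersurface with constant Reeb principal curvature has homogeneous image. In $E_{VII}$ there is no such hypersurface.
\end{corollary}

An $\mathfrak A$-isotropic Hopf hypersurface has constant $\alpha$ (cf.\ \cite{loo}). So we also obtain:

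\begin{corollary}\label{cor:quadric}
A compact real hypersurface of $Q^m$, $m\geq3$, is Hopf and $\mathfrak A$-isotropic if and only if it covers a tube around a linear space $\C P^l\subset Q^{2l}$, a Segre variety $\C P^1\times\C P^{2l-1}\subset Q^{4l-2}$, or a spinor variety $\bS_5\subset Q^{14}$. In particular, there is none for odd $m$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(a)] In rows 3, 5 and 6 the stabilizer of $\Sigma$ in $G^\C$ is a proper reductive subgroup. The images $g(\Sigma)$ therefore fall into infinitely many congruence classes. As there are only finitely many cohomogeneity one actions up to orbit equivalence \cite{kollross}, these rows contain compact embedded inhomogeneous Hopf hypersurfaces.
\item[(b)] In higher rank the constancy of $\alpha$ cannot be omitted. Write the points near $o\in\hat M$ as $\exp\sum t_ie_i$, with orthogonal tripotents $e_i$ of rank one, and take a level set of $\prod\cos2t_i$ near $o$. Its unit normal has components $n_i$ proportional to $\tan2t_i$. Its Reeb curves move along circles in a totally geodesic product of spheres, with acceleration components $2n_i^2\cot2t_i$, which are proportional to $n_i$. So this hypersphere is Hopf, but $\alpha=2(\sum\tan^22t_i)^{-1/2}$ is not constant.
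\end{enumerate}
\end{remark}

\end{document}
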